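\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\js}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Factorization statistics in progressions]{Factorization statistics in progressions and\\ the limits of square-root cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Probabilistic models predict that the number of primes among the $H$ monic degree $n$ polynomials in a residue class of $\FF_q[x]$ is within $H^{1/2}n^{O(1)}$ of its expected value. We show that this is false in characteristic $3$, even when $H$ is a fixed power of $q^n$: the error exceeds $H^{1/2}\exp(c\sqrt n/\log n)$, with both signs. For the M\"obius function the prediction fails over every finite field. In characteristic $2$ the excess factor reaches $\exp(cn/\log n)$, and the M\"obius function satisfies an analogue of Maier's theorem. These results come from formulas for the mean of the error over residue classes of $p$th powers.
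\end{abstract}

\maketitle

\section{Introduction}

How far can the number of primes in an arithmetic progression stray from its expected value? If the progression has $H$ terms of size $X$, and primes are modelled by independent coin tosses, then the answer is $H^{1/2}$ times a power of $\log X$. Maier \cite{Maier} discovered that such models fail when $H$ is a power of $\log X$. His method, as developed in \cite{FG,FGHM}, produces errors of size about $H^{1-\alpha}$ when $\log H=(\log X)^\alpha$ and $\alpha$ is small. This size drops below $H^{1/2}$ at $\alpha=1/2$, long before $H$ is a power of $X$. We show that in $\FF_q[x]$ the models also fail when $H$ is a power of $X$.

Fix a power $q$ of a prime $p$. Let $\poly_n(\FF_q)$ be the set of monic polynomials of degree $n$, and put $X=q^n$. A \emph{progression} is the set of $f\in\poly_n(\FF_q)$ with $f\equiv a \bmod D$, where $D$ is monic of degree $n-h$ and $\gcd(a,D)=1$. It has $H=q^h$ terms. The error terms for the von Mangoldt and M\"obius functions are
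\[
\E_\Lambda(a,D)=\sum_{\substack{f\in\poly_n(\FF_q)\\ f\equiv a \bmod D}}\Lambda(f)-\frac{X}{\varphi(D)},
\qquad
\E_\mu(a,D)=\sum_{\substack{f\in\poly_n(\FF_q)\\ f\equiv a \bmod D}}\mu(f).
\]
There are $O(X^2)$ progressions, so the random model predicts that all of these errors are at most $H^{1/2}n^{O(1)}$.

Hyde \cite{Hyde} proposed that the lower order terms of a factorization statistic should be read as structure, and justified this for averages over all of $\poly_n(\FF_q)$. One of his examples is a bias of exactly square-root size in the parity of the number of irreducible factors. We find that parity biases of square-root size also occur in progressions. For suitable classes there is one bias for each of many divisors of the modulus, and they all have the same sign. Their sum is larger than the random model allows.

\begin{thm}[Primes]\label{thm primes}
Let $q$ be a power of $3$. There is a $\theta_0>0$ such that for each $0<\theta<\theta_0$ there is a $c>0$ with the following property. For all large $n$ divisible by $12$, and for each choice of sign, some progression with $h=\theta n+O(1)$ satisfies
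\[
\pm\,\E_\Lambda(a,D)\ \geq\ H^{1/2}\exp\Big(c\,\frac{\sqrt n}{\log n}\Big).
\]
\end{thm}

\begin{thm}[M\"obius function]\label{thm mobius}
Let $q$ be any power of $p$, and let $0<\theta<1/(2p)$. There is a $c>0$ such that, for all large $n$ divisible by $4p$, some progression with $h=\theta n+O(1)$ satisfies
\[
\E_\mu(a,D)\ \geq\ H^{1/2}\cdot
\begin{cases}
\exp(c\,n/\log n) & p=2,\\
\exp(c\sqrt n/\log n) & p>2.
\end{cases}
\]
\end{thm}

For shorter progressions the excess becomes a power of $H$, and for the shortest there is no cancellation at all.

\begin{thm}[Short progressions]\label{thm short}
Let $q$ be even, and let $n\to\infty$ through multiples of $8$.
\begin{enumerate}
\item For each $0<\alpha<1$ there are progressions with $h=2\lfloor n^\alpha\rfloor$ and
\[
\E_\mu(a,D)\geq H^{1-\alpha/2-o(1)}.
\]
\item For each $A>0$ there are progressions with $n^A\le H\le q^2n^A$ and
\[
\E_\mu(a,D)\geq \big(1-q^{-1}-o(1)\big)\,\varrho(A/2)\,H,
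\]
where $\varrho>0$ is Dickman's function.
\end{enumerate}
\end{thm}

The exponent in (1) exceeds $1/2$ for every $\alpha<1$. Part (2) is a Maier theorem for the M\"obius function. Maier's theorem for primes was transferred to $\FF_q[x]$ by Thorne \cite{Thorne}.

Montgomery's conjecture, as corrected by Friedlander and Granville \cite{FG}, predicts errors $O(H^{1/2}X^\epsilon)$. Sawin \cite{SawinShort,SawinAP} proved bounds approaching this for large $q$, both for squarefree moduli and for short intervals in large characteristic. Our results do not contradict the conjecture. They show that $X^\epsilon$ cannot be replaced by a power of $\log X$, and for $\mu$ in characteristic $2$ that it cannot be replaced by $\exp(o(\log X/\log\log X))$. The closest earlier lower bound we know is due to Sawin \cite{SawinWild}, who used wild Kloosterman sums to show that certain higher divisor functions violate square-root cancellation in short intervals. That argument does not apply to $\Lambda$ or $\mu$. We do not know how to prove Theorem \ref{thm primes} outside characteristic $3$.

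\section{Factorization statistics}\label{section fact}

A \emph{factorization statistic} is a function of the degrees of the irreducible factors of a polynomial. Up to their treatment of repeated factors, $\Lambda$ and $\mu$ are the statistics attached to the $n$-cycles and to the sign character of $S_n$. In this section we record formulas for the sign.

Throughout, $|g|=q^{\deg g}$, the letter $\pi$ denotes a monic irreducible, and implied constants may depend on $q$. We use two standard facts: there are at least $q^j/(2j)$ irreducibles of degree $j$, and a nonzero polynomial of degree $O(n)$ has $q^{o(n)}$ monic divisors. For odd $q$, the Jacobi symbol $\js{f}{g}$ with $g\ne0$ is taken modulo the monic associate of $g$.

\begin{lem}\label{lem pellet}
Let $q$ be odd and $4\mid n$. If $f=b^p+z^py\in\poly_n(\FF_q)$ with $z$ monic and $y'\neq0$, then
\[
\mu(f)=\js{b}{z}\js{f}{y'}.
\]
\end{lem}

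\begin{proof}
Pellet's formula says that $\mu(f)$ is $(-1)^n$ times the quadratic character of the discriminant of $f$. For $4\mid n$ this is $\js{f'}{f}$, which equals $\js{f}{f'}$ by quadratic reciprocity. Now use $f'=z^py'$ and $f\equiv b^p\bmod z$.
\end{proof}

Suppose next that $q$ is even and $8\mid n$. Each $f\in\poly_n(\FF_q)$ is uniquely of the form $s^2+xr^2$, and it is squarefree exactly when $\gcd(s,r)=1$. Let $v$ be a closed point of $\PP^1$, with residue field $\FF_v$ of order $|v|$, and put $\psi_v=(-1)^{\Tr_{\FF_v/\FF_2}}$. Define a local coordinate $t$ and series $\sigma,\rho\in\FF_v[[t]]$ by
\[
(t,\sigma,\rho)=
\begin{cases}
(x-\tau,\ s+\sqrt\tau\, r,\ r) & v\text{ finite, with a chosen root }\tau\in\FF_v,\\
(1/x,\ t^{n/2}s,\ t^{n/2-1}r) & v=\infty .
\end{cases}
\]
Thus $\sigma^2+t\rho^2$ equals $f$, or $t^nf$ at infinity. Finally write $\sigma=\sigma_0^2+t\sigma_1^2$. We use $\Res$ for the coefficient of $t^{-1}$.

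\begin{prop}\label{prop local}
If $q$ is even, $8\mid n$, and $f\in\poly_n(\FF_q)$ is squarefree, then
\[
\mu(f)=\prod_{v:\ \rho(0)=0}\psi_v\Big(\Res\frac{\sigma_0\sigma_1^3}{\sigma\rho}\Big).
\]
\end{prop}

The method of lifting to characteristic $0$ and computing residues is that of Swan \cite{Swan} and of Conrad, Conrad, and Gross \cite{CCG}. Bluher \cite{Bluher} found a large family of polynomials over $\FF_2$ whose parity is determined by their degree.

\begin{proof}
\emph{Step 1: lifting.} Let $W$ be the ring of Witt vectors of $\FF_q$. Lift $s,r$ to $S,R\in W[x]$ of the same degrees, with $S$ monic. Put
\[
F=S^2+xR^2,\qquad V=SS'+xRR',\qquad w=V/R^2,
\]
so that $F'=R^2(1+2w)$. By the Stickelberger--Swan theorem \cite{Swan}, since $n$ is even, $\mu(f)=1$ exactly when the discriminant of $F$ is a square in $W$. As $4\mid n$, the discriminant is the norm of $F'$ from $W[x]/(F)$. Up to a square it is the norm of $1+2w$.

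Let $p_j$ be the trace of $w^j$. Modulo $2$, $p_1$ is the coefficient of $x^{n-1}$ in $V$, which is $n/2$. Hence $p_1$ and $p_2$ are even, and the norm of $1+2w$ is
\[
1+2p_1+2(p_1^2-p_2)\equiv1+2(p_1+p_2)\pmod 8 .
\]
An element $1+4\beta$ of $W$ is a square exactly when $\beta \bmod 2$ has absolute trace $0$. So we must find the absolute trace of $(p_1+p_2)/2$.

Extend scalars so that $f$ and $r$ split, and apply the residue theorem over $W/4$ to $\omega=(w+w^2)\,dF/F$. Residues are computed in $(W/4)((t))$, where $R$ is invertible. The residues at the roots of $f$ add up to $p_1+p_2$. It remains to compute those at the roots of $r$ and at infinity.

\emph{Step 2: a root $\tau$ of $r$ of multiplicity $e$.} Here $S$ and $F$ are units in $(W/4)[[t]]$, and
\[
\Res\omega=\Res\Big(-\frac{V^2}{R^2F}+\frac{2V^3}{R^4F}\Big).
\]
Put $\lambda=S'/S$ and $Y=x(R'-\lambda R)$, so that $V=\lambda F+RY$. Expand, discard regular terms, and apply $\Res G^2=-2\Res xGG'$ to $G=S'/R$. We find that $\Res\omega$ is twice the residue of the following series in characteristic $2$:
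\begin{equation}\label{eqn six}
\frac{xs'^2r'}{r^3}+\frac{\lambda Y}{r}+\frac{\lambda^3f^2}{r^4}+\frac{\lambda^2fY}{r^3}+\frac{\lambda Y^2}{r^2}+\frac{Y^3}{rf}.
\end{equation}
In characteristic $2$ the derivative $s'$ is a square, $\lambda'=\lambda^2$, and
\begin{equation}\label{eqn cartier}
\Res\big((u_0^2+tu_1^2)g^2\big)=(\Res u_1g)^2 .
\end{equation}
Outside of a residue, let $\lambda,r',s$ denote values at $\tau$. The second term of \eqref{eqn six} has residue $e\tau\lambda$. The third has residue $\Res(ss'^3/r^4)$, which is $0$ by \eqref{eqn cartier}. The fourth cancels the first and leaves $\Res(xs'^3/(sr^2))+e\tau^2\lambda^2$. The fifth has residue $e\tau^2\lambda^2$, and the sixth has residue $e\tau^3r'^2/s^2$. Put $\kappa=\sqrt\tau$. Writing $x=t+\tau$ and using \eqref{eqn cartier} again, the total is
\begin{equation}\label{eqn total}
\Res\frac{ts'^3}{sr^2}+\Big(\kappa\Res\frac{s'^2}{sr}\Big)^2+e\tau\lambda+\Big(\frac{e\kappa^3r'}{s}\Big)^2 .
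\end{equation}

On the other hand, $1/\sigma\equiv1/s+\kappa r/s^2\bmod r^2$, and $tr'/r$ is regular with constant term $e$. Expanding $\sigma'^3=(s'+\kappa r')^3$ gives
\begin{equation}\label{eqn ideal}
\Res\frac{t\sigma'^3}{\sigma r^2}
=\Res\frac{ts'^3}{sr^2}+\kappa\Res\frac{s'^2}{sr}+e\tau\lambda+\frac{e\kappa^3r'}{s},
\end{equation}
where the terms linear in $\kappa$ combine to $\kappa\, ts'^2(1/(sr))'$ and have been integrated by parts. So \eqref{eqn total} and \eqref{eqn ideal} have the same absolute trace. By \eqref{eqn cartier}, the left side of \eqref{eqn ideal} is the square of $\Res(\sigma_0\sigma_1^3/(\sigma\rho))$. Summing over the conjugates of $\tau$ gives the factor at $v$.

\emph{Step 3: infinity.} Let $w^*$ be formed from $F^*=t^nF=(t^{n/2}S)^2+t(t^{n/2-1}R)^2$ in the same way that $w$ was formed from $F$. Since $8\mid n$, we have $w\equiv-1-w^*$ and $dF/F\equiv dF^*/F^*$ modulo $4$. Thus $\omega\equiv(w^*+w^{*2})\,dF^*/F^*$, and Step 2 applies with $\tau=0$.
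\end{proof}

\begin{example}\label{ex one}\hfill
\begin{enumerate}
\item For odd $q$ and $4\mid n$, Lemma \ref{lem pellet} gives $\mu(b^p+z^px)=\js{b}{z}$. The same value is taken by $\mu(b^p+z^py)$ whenever $y'$ is a square coprime to $b^p+z^py$. So the class of $b^p$ modulo $z^p$ has a preferred parity.
\item Take $q=2$, $n=8$, and $D=x^6$. The classes $a=1$ and $a=1+x^4$ each contain two squares. Their other members have irreducible factorizations
\begin{align*}
x^8+x^7+1&=(x^2+x+1)(x^6+x^4+x^3+x+1),\\
x^8+x^7+x^6+1&=(x+1)(x^7+x^5+x^4+x^3+x^2+x+1),\\
x^8+x^7+x^4+1&=(x+1)(x^7+x^3+x^2+x+1),\\
x^8+x^7+x^6+x^4+1&=(x^4+x+1)(x^4+x^3+x^2+x+1).
\end{align*}
In each case $r=x^3$ and $\sigma_1$ vanishes at $x=0$, so Proposition \ref{prop local} gives $\mu=1$.
\end{enumerate}
\end{example}

\section{Bias formulas}\label{section bias}

The terms of a progression with the preferred parity might be outweighed by the remaining terms. We rule this out by averaging over a family of progressions. The idea of fixing the derivative, so that $\mu$ becomes a character, is due to Conrad, Conrad, and Gross \cite{CCG}, who found the resulting bias in the prime values of inseparable polynomials. Sawin and Shusterman \cite{SS} used it to prove cancellation.

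\subsection{Odd characteristic}
For a squarefree monic $N$, define
\[
\G(N,h)=\{y:\ \deg y<h,\ y'\neq0,\ \text{and every $\pi$ of odd multiplicity in $y'$ divides $N$}\}.
\]

\begin{thm}[Bias formula for odd $q$]\label{thm odd}
Let $z$ be a monic square with the same prime factors as $N$. Suppose that $n=p\deg z+h$ is divisible by $4p$ and that $n/p\geq\deg N+h$. Then the mean of $\E_\mu(b^p,z^p)$ over monic $b\equiv1\bmod N$ of degree $n/p$ is
\[
\sum_{y\in\G(N,h)}\ \prod_{\pi\mid y',\ \pi\nmid N}\Big(1-\frac1{|\pi|}\Big).
\]
\end{thm}

\begin{proof}
The progression consists of the polynomials $f=b^p+z^py$ with $\deg y<h$. Fix $y$. If $y'=0$ then $\mu(f)=0$. Otherwise $\mu(f)=\js{f}{y'}$ by Lemma \ref{lem pellet}. We have $f\equiv1\bmod N$. As $b$ varies, the residues of $f$ modulo the other primes dividing $y'$ are uniform and independent. The mean of $\js{f}{\pi}^e$ is then $0$ for odd $e$, and $1-1/|\pi|$ for even $e>0$.
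\end{proof}

\subsection{Characteristic two}
Let $q$ be even. For monic $N$ and $Q$, put $P=NQ$ and $D=N^4Q^6=(P^2Q)^2$. Let $\Gamma$ be the group of classes $s^2\bmod D$, where $s$ is coprime to $P$ and is a square modulo $P^2$. For a closed point $v$ of $\PP^1$ set
\[
c_v(e)=
\begin{cases}
1& e\le0,\\
0& e>0,\ e\equiv1\bmod3,\\
|v|^{-\lceil e/3\rceil}&\text{otherwise,}
\end{cases}
\qquad
m_v(e)=
\begin{cases}
c_v(e-\ord_vN)& v\mid P,\\
c_v(e)& v=\infty\text{ or }e=0,\\
(1-|v|^{-1})\,c_v(e)&\text{otherwise.}
\end{cases}
\]

\begin{thm}[Bias formula for even $q$]\label{thm even}
Let $h=2k$ with $1\le k\le\deg Q$, and suppose that $n=\deg D+h$ is divisible by $8$. Then
\[
\frac1{\#\Gamma}\sum_{a\in\Gamma}\E_\mu(a,D)=(q-1)\,H^{1/2}\sum_{(e_v)}\ \prod_v m_v(e_v),
\]
where the sum on the right runs over the effective divisors $\sum e_v\,v$ of degree $k-1$ on $\PP^1$.
\end{thm}

Every term on the right is nonnegative. Example \ref{ex one}(2) is the case $N=1$, $Q=x$, $k=1$.

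\begin{proof}
The polynomial $f=s^2+xr^2$ lies in a class of $\Gamma$ exactly when
\[
r=P^2Qy,\qquad s=s_0^2+x(Pg)^2,
\]
where $\deg y<k$, $\deg g<n/4-\deg P$, and $s_0$ is monic of degree $n/4$ and coprime to $P$. Each class accounts for $q^k=H^{1/2}$ values of $s$. So the left side is $H^{1/2}$ times the sum over $y$ of the mean of $\mu(f)$ over $(s_0,g)$. The term $y=0$ vanishes. For $y\ne0$ put $e_v=\ord_vy$ at finite $v$, and $e_\infty=k-1-\deg y$. This is an effective divisor of degree $k-1$, and it determines $y$ up to $\FF_q^\times$.

At a finite $v$, both $\sigma_1$ and $\sigma_0-s_0$ are divisible by $P$, and neither depends on $s_0$. We have $\sigma_1=P\gamma$, where $\gamma-g$ depends only on $y$. The residue in Proposition \ref{prop local} is therefore
\begin{equation}\label{eqn res}
\Res\Big(\frac Ny\cdot\frac{\sigma_0\gamma^3}{\sigma_0^2+tP^2\gamma^2}\Big).
\end{equation}
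It depends only on $(s_0,g)$ modulo $v^{e_v}$. At infinity $\rho$ has order $e_\infty$, and the residue depends only on the top $e_\infty$ coefficients of $s_0$ and $g$. Since $n/4-\deg P=(\deg Q+k)/2\geq k$, these local data are independent. They are uniform, except that $\sigma_0$ is a unit when $v\mid P$, and $\sigma_0(0)=1$ when $v=\infty$. At any other $v$ with $e_v>0$, we have $\mu(f)=0$ unless $\sigma_0$ is a unit. This gives the factor $1-|v|^{-1}$.

It remains to average $\psi_v$ of \eqref{eqn res} over units $\sigma_0$ and all $\gamma$. Let $e$ be the order of the pole of $N/y$; we may assume $e>0$. Fix $\gamma$, and put $d=e-3\ord_t\gamma$.
\begin{itemize}
\item If $d\le0$, the residue is $0$. This case has probability $|v|^{-\lceil e/3\rceil}$.
\item If $d\ge2$, replace $\sigma_0$ by $\sigma_0+\beta t^{d-1}$ with $\beta\in\FF_v$. The denominator is unchanged modulo $t^d$, so the residue changes by a nonzero constant times $\beta$. The mean is $0$.
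\item If $d=1$, the residue is a nonzero constant divided by $\sigma_0(0)$, and the mean is $-1/(|v|-1)$. This case requires $e=3j+1$ and has probability $|v|^{-j}(1-|v|^{-1})$. It cancels the first case exactly.
\end{itemize}
So the mean is $c_v(e)$, whatever the leading coefficient of $y$ may be. At infinity the same argument applies with $\sigma_1$ in place of $\gamma$, except that for $d=1$ we average over the leading coefficient of $y$ instead of $\sigma_0(0)$.
\end{proof}

\subsection{Primes in characteristic three}
Let $p=3$, $n=3\ell$ with $4\mid\ell$, and $h=3k>0$. Let $\mathcal B$ be the set of pairs $(b,z)$ of monic polynomials of degrees $\ell$ and $\ell-k$. For a squarefree monic $N$ put
\[
\mathcal P=\{(b,z)\in\mathcal B:\ b\equiv1\bmod N,\ N\mid z\},\qquad K=\frac{|N|}{\varphi(N)}\,\#\mathcal P .
\]
This time we average over the modulus as well as the class.

\begin{thm}[Bias formula for primes]\label{thm three}
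There is a $\theta_0>0$ such that, if $\deg N\le h\le\theta_0n$ and $\epsilon=\pm1$, then
\[
\sum_{(b,z)\in\mathcal P,\ \js{b}{z}=\epsilon}\E_\Lambda(b^3,z^3)
=-\frac{\epsilon K}{2}\Big(\#\G(N,h)+O(nH^{1/3})\Big).
\]
\end{thm}

We deduce this from an analogue of Heath-Brown's theorem \cite{HB} on primes of the form $x^3+2y^3$. A power saving is essential for us. It is available because $\mu$ is known on the values of the form.

\begin{prop}\label{prop cubic}
There is an $\eta>0$ with the following property. Let $M$ be monic, with $k,\deg M\le\eta\ell$. Suppose that $\deg y<3k$ and that $y'$ is a nonzero divisor of $M$. Let $\mathcal C\subset\mathcal B$ be a congruence class modulo $M$ on which $f=b^3+z^3y$ is coprime to $M$. Then
\[
\sum_{(b,z)\in\mathcal C}\Lambda(f)=\frac{|M|}{\varphi(M)}\,\#\mathcal C+O(q^{(2-\eta)\ell}).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm three}]
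We may assume $\eta\le1/4$, and we take $\theta_0=\eta/30$. Fix $y$ with $\deg y<h$ and $y'\neq0$. As $y$ is not a cube, the map $(b,z)\mapsto f=b^3+z^3y$ is injective. Proper prime powers therefore contribute $O(nq^{3\ell/2})$ to any sum of $\Lambda(f)$. If $f$ is prime, then $\gcd(b,z)=1$, and $\js bz=-\js f{y'}$ by Lemma \ref{lem pellet}.

Split $\mathcal P$ into at most $H^4$ classes modulo $Ny'$ and apply Proposition \ref{prop cubic}. On $\mathcal P$ we have $f\equiv1\bmod N$, while the residues of $f$ modulo the other primes of $y'$ are uniform and independent. Summing over coprime pairs in $\mathcal P$, we get
\[
\sum\Lambda(f)=K+O(K/H),\qquad
\sum\js bz\Lambda(f)=-K\cdot\mathbf 1_{y\in\G(N,h)}+O(K/H).
\]
Now sum over $y$. The $H^{1/3}$ values with $y'=0$ contribute $O(nH^{1/3}K)$.

The expected value subtracted in $\E_\Lambda(b^3,z^3)$ is $H|z|/\varphi(z)$. Its sum over the coprime pairs is exactly $HK$. When it is weighted by $\js bz$, the sum over $b$ vanishes unless $z$ is a square times a divisor of $N$. So the weighted sum is $O(H|N|q^{3\ell/2})=O(K)$. Therefore
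\[
\sum\E_\Lambda=O(nH^{1/3}K),\qquad
\sum\js bz\E_\Lambda=-K\,\#\G(N,h)+O(nH^{1/3}K).
\]
Add and subtract these two estimates.
\end{proof}

The proof of Proposition \ref{prop cubic} uses Burgess's bound \cite{Burgess}. His argument is short in $\FF_q[x]$, so we include it.

\begin{lem}\label{lem burgess}
There is a $\delta>0$ such that, if $\chi$ is a nonprincipal real character modulo a squarefree $R$ and $U\geq0.27\deg R$, then uniformly in $\alpha$,
\[
S=\sum_{\deg u<U}\chi(\alpha+u)\ll q^{(1-\delta)U}.
\]
\end{lem}

\begin{proof}
Write $\chi$ as a primitive character times a coprimality condition. Expand the condition over $q^{o(U)}$ divisors of $R$, and treat those of degree greater than $U/100$ trivially. This reduces us to primitive $\chi$ and $U\ge0.26\deg R$. If $U\geq\deg R$ then $S=0$. Otherwise we cut the range into cosets and assume $U=\lceil0.26\deg R\rceil$, with $R$ large.

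Put $B=\lfloor\deg R/100\rfloor$ and $A=U-B$. Let $\mathcal A$ be the set of irreducibles of degree $A$ not dividing $R$. Shifting $u$ by $at$ with $a\in\mathcal A$ and $\deg t<B$ gives
\[
\#\mathcal A\cdot q^B|S|\le\sum_{\xi\bmod R}\nu(\xi)\Big|\sum_{\deg t<B}\chi(\xi+t)\Big|,
\qquad \nu(\xi)=\#\{(u,a):\alpha+u\equiv a\xi\}.
\]
If $(u_1,a_1)$ and $(u_2,a_2)$ give the same $\xi$, then $a_1,a_2$ determine $u_1a_2-u_2a_1$, since this polynomial has degree less than $\deg R$. Hence $\sum\nu^2\le2q^{A+U}$.

Expand the $100$th moment of the inner sum. There are $O(q^{50B})$ tuples $(t_i)$ in which every entry is repeated. If some $t_i$ occurs once, Weil's bound at each prime of $R$ bounds the sum over $\xi$ by $|R|^{1/2+o(1)}\prod_{j\neq i}|\gcd(R,t_i-t_j)|$. Each gcd has mean $|R|^{o(1)}$, so the moment is at most $q^{100B}|R|^{1/2+o(1)}$. H\"older's inequality now gives $(|S|/q^U)^{100}\le|R|^{1/2+o(1)}q^{-A-U}$. Finally $A+U\ge0.51\deg R$.
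\end{proof}

\begin{proof}[Proof of Proposition \ref{prop cubic}]
It suffices to obtain some power saving when $k,\deg M\le\ell/200$. By Lemma \ref{lem pellet}, $\mu(f)=\pm\js bz$ on $\mathcal C$, with a fixed sign. In particular $f$ is squarefree exactly when $\gcd(b,z)=1$. As before, we may discard the other pairs. For squarefree $f$,
\begin{equation}\label{eqn split}
\Lambda(f)=-\sum_{\substack{d\mid f\\ \deg d\le15\ell/8}}\mu(d)\deg d\ -\ \mu(f)\sum_{\substack{e\mid f\\ \deg e<9\ell/8}}\mu(e)(n-\deg e).
\end{equation}

Cubing is an automorphism of every residue field. So for squarefree $d$, the pairs $(b,z)\in\FF_q[x]^2$ with $d\mid b^3+z^3y$ form a lattice $\Lat_d$ of index $|d|$. Define the degree of a vector to be the larger degree of its entries. By \cite{Mahler}, $\Lat_d$ has a basis $\mathbf v_1,\mathbf v_2$ of degrees $\lambda\le\deg d-\lambda$ such that $\deg(u_1\mathbf v_1+u_2\mathbf v_2)=\max_i\deg(u_i\mathbf v_i)$. The value of the form at $\mathbf v_1$ is a nonzero multiple of $d$. Hence
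\begin{equation}\label{eqn few}
\text{at most $q^{2\lambda+o(\ell)}$ moduli $d$ have a given value of $\lambda$.}
\end{equation}

\emph{The first sum in \eqref{eqn split}.} Only $d$ coprime to $M$ occur. We claim that the number of coprime pairs in $\mathcal C\cap\Lat_d$ may be replaced by
\begin{equation}\label{eqn density}
\#\mathcal C\prod_{\pi\nmid M}\Big(1-\frac1{|\pi|^2}\Big)\prod_{\pi\mid d}\frac1{|\pi|+1}.
\end{equation}
Suppose first that $\deg d-\lambda>0.985\ell$. Then $\lambda<0.89\ell$, and both the count and \eqref{eqn density} are $O(q^{1.015\ell-\lambda})$. By \eqref{eqn few}, such $d$ contribute at most $q^{1.905\ell+o(\ell)}$.

For the other $d$, detect coprimality by summing $\mu(g)$ over common divisors $g$ of $b$ and $z$. These are coprime to $M$. If $\deg g\le\ell/200$, then $Mg\Lat_d$ has a basis of degree at most $\ell-k$. So $\mathcal B$ is equidistributed modulo this lattice, and the count is exactly $\#\mathcal C\cdot|\gcd(d,g)|/(|g|^2|d|)$. Summing this expression against $\mu(g)$ over all $g$ coprime to $M$ gives \eqref{eqn density}. By the divisor bound, the $g$ of degree greater than $\ell/200$ contribute at most $q^{2\ell-\ell/200+o(\ell)}$ in total, both to the counts and to these expressions. This proves the claim.

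Next write
\[
\prod_{\pi\nmid M}\Big(1-\frac{u^{\deg\pi}}{|\pi|+1}\Big)=(1-u)Z(u).
\]
Comparing with $\prod_\pi(1-u^{\deg\pi}/|\pi|)=1-u$, we see that $Z$ is holomorphic and at most $q^{o(\ell)}$ on $|u|\le\sqrt q$, and that
\[
Z(1)=\frac{|M|}{\varphi(M)}\prod_{\pi\nmid M}\Big(1-\frac1{|\pi|^2}\Big)^{-1}.
\]
The sum of $-\mu(d)\deg d\,\prod_{\pi\mid d}(|\pi|+1)^{-1}$ over all $d$ coprime to $M$ equals $Z(1)$. By Cauchy's estimate, the terms with $\deg d>15\ell/8$ contribute $O(q^{-\ell/2})$. So the first sum in \eqref{eqn split} gives the main term with a power saving.

\emph{The second sum in \eqref{eqn split}.} We need a power saving in
\begin{equation}\label{eqn twisted}
\sum_{\deg e<9\ell/8}\mu(e)^2\ \bigg|\sum_{(b,z)\in\mathcal C\cap\Lat_e}\js bz\bigg|.
\end{equation}
By the divisor bound there are at most $q^{2\ell+o(\ell)}$ triples $(e,b,z)$. Fix $e$, so that $\lambda\le9\ell/16$. Put $(b_1,z_1)=M\mathbf v_1$ and $U=\lfloor0.427\ell\rfloor$. Then $\mathcal C\cap\Lat_e$ is a disjoint union of lines
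\[
(b,z)=(b_0,z_0)+u(b_1,z_1),\qquad\deg u<U.
\]
On each line $\Delta=bz_1-zb_1$ is constant, of degree at most $1.568\ell$. Thus $U\ge0.27\deg\Delta$ for large $\ell$.

Suppose $\Delta\ne0$. Put $g=\gcd(z_0,z_1)$, and let a tilde denote division by $g$. Then $\tilde z$ is monic of constant degree, it is coprime to $\tilde z_1$ and constant modulo $\tilde z_1$, and $\tilde z_1b-b_1\tilde z=\tilde\Delta$. Quadratic reciprocity gives
\[
\js bz=\pm\js bg\js{\tilde z}{\tilde\Delta},
\]
with a sign that is constant on the line. Modulo a prime of $\tilde\Delta$, the linear function $b$ of $u$ is a constant multiple of $\tilde z$. It follows that $\js bz$ is a constant times $\chi(\alpha+u)$, where $\chi$ is a real character modulo a squarefree divisor of $\Delta$. If $\pi\mid\Delta$ and $\pi\nmid\gcd(b_1,z_1)$, then the linear functions occurring at $\pi$ are nonconstant, and the component of $\chi$ at $\pi$ is $\js{\cdot}{\pi}^{\ord_\pi\Delta}$. So Lemma \ref{lem burgess} saves a factor $q^{\delta U}$, unless $\Delta=0$ or every prime of odd multiplicity in $\Delta$ divides $\gcd(b_1,z_1)$.

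To count the points on these exceptional lines, write $(b,z)=u_1\mathbf v_1+u_2\mathbf v_2$. Then $\Delta$ is a nonzero constant times $Meu_2$. So either $u_2=0$, or the squarefree part of $u_2$ divides $e\gcd(b_1,z_1)$. Since $\deg u_2\le\ell-\lambda$, there are at most $q^{(\ell-\lambda)/2+o(\ell)}$ choices of $u_2$, and there are $O(q^{\ell-\lambda})$ choices of $u_1$. By \eqref{eqn few}, the total over all $e$ is at most
\[
\sum_{\lambda\le9\ell/16}q^{(3\ell+\lambda)/2+o(\ell)}\le q^{57\ell/32+o(\ell)}.
\]
This gives the required saving in \eqref{eqn twisted}.
\end{proof}

\section{Examples}\label{section examples}

We now choose moduli for which the bias formulas are large, and prove the theorems of the introduction.

\subsection{Derivatives that are nearly squares}
Let $q$ be odd. The next lemma shows that a small divisor $v$ of $N$ contributes roughly $(H/|v|)^{1/2}$ elements, or more, to $\G(N,h)$.

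\begin{lem}\label{lem count}
Let $h$ be a large multiple of $2p$. Let $v$ be a product of $i$ distinct monic irreducibles, with $2p\mid\deg v$ and $\deg v\le\sqrt h$. Then the number of $y$ with $\deg y<h$ and $y'=vw^2$ for some $w\neq0$ is $\gg2^{-i}(H/|v|)^{1/2}$.
\end{lem}

\begin{proof}
Each derivative of degree at most $h-2$ arises from $q^{h/p}$ polynomials $y$. If $p=3$, every cube is a derivative. We take $y'=v^3w_1^6$ with $w_1$ monic of degree $(h-3\deg v)/6-1$, which proves the lemma in this case.

Let $p\ge5$. Regard $\FF_q[x]$ as a free module over $\FF_q[\xi]$, where $\xi=x^p$, with basis $1,x,\dots,x^{p-1}$. A polynomial is a derivative exactly when its last coordinate vanishes. The last coordinate of $vw^2$ is a quadratic form $\Phi(w)$ in $p$ variables. Put $\deg v=pg$ and $B=q^{(h-\deg v)/(2p)}$. For the rest of the proof, absolute values other than $|v|$ are taken in $\FF_q((1/\xi))$. It suffices to show that $\Phi$ has $\gg2^{-i}q^{-g}B^{p-2}$ zeros with all coordinates of absolute value less than $B$.

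The entries of the Gram matrix of $\Phi$ have degree at most $g$. Their coefficients of $\xi^g$ form an antitriangular matrix with ones on the antidiagonal. So $\xi^{-g}\Phi$ has nondegenerate reduction at infinity, and $|\det\Phi|=|v|$. For $v=1$ the form is unimodular. Hence, modulo a prime $\varpi=\pi^p$ of $\FF_q[\xi]$, the radical of $\Phi$ is the kernel of multiplication by $v$ on $\FF_q[x]/\pi^p$. Its dimension is $\ord_\pi v\le1$.

We use the circle method, with the standard additive character $\mathbf e$. The number of zeros is $\int_{|\theta|<1}S(\theta)\,d\theta$, where $S(\theta)=\sum_w\mathbf e(\theta\Phi(w))$. Dirichlet's theorem partitions the domain into arcs $\theta=a/c+\beta$, with $\gcd(a,c)=1$, $c$ monic, $|c|\le q^gB$, and $|\beta|<(|c|q^gB)^{-1}$. Every complete Gauss sum for $a\Phi/c$, with or without a linear term, is at most $|c|^{p/2}|v|^{1/2}$ in absolute value.

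If $|c|>B$, then $\mathbf e(\beta\Phi(w))=1$, and completing the sum gives $|S(\theta)|\le|v|B^{p/2}$. If $|c|\le B$, then $\mathbf e(\beta\Phi(w))$ is constant on balls of radius $|c|$. In this case $S(\theta)$ is the normalized Gauss sum times
\[
I(\beta)=\int_{|w|<B}\mathbf e(\beta\Phi(w))\,dw\ll B^p\min\big(1,(|\beta|q^gB^2)^{-p/2}\big).
\]
Since $p>4$, extending the integral to all $\beta$ and the sum to all $c$ costs $O(|v|B^{p/2})$. So the number of zeros is
\[
J\prod_\varpi\sigma_\varpi+O(|v|B^{p/2}),
\]
where $J=\int I(\beta)\,d\beta$ and the $\sigma_\varpi$ are the local densities. Counting smooth points of the reductions and applying Hensel's lemma gives $J\gg q^{-g}B^{p-2}$. In the same way $\sigma_\varpi\ge1-|\varpi|^{1-p}$ when $\pi\nmid v$, and $\sigma_\varpi\ge1-|\varpi|^{-1}$ when $\pi\mid v$. The error is negligible, because $p/2\le p-5/2$ and $2^i\le|v|=B^{o(1)}$.
\end{proof}

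\begin{prop}\label{prop many}
For odd $q$ there is a $c>0$ such that, for all large $h$ divisible by $2p$, some squarefree $N$ coprime to $x$ has $\deg N\le h/2$ and
\[
\#\G(N,h)\geq H^{1/2}\exp(c\sqrt h/\log h).
\]
\end{prop}

\begin{proof}
Let $j$ be the least multiple of $2p$ with $q^j\geq h$. Let $N$ be a product of $L=\lfloor h/(2j)\rfloor$ distinct irreducibles of degree $j$. Put $i=\lfloor L/(4q^{j/2})\rfloor$, so that $i\asymp\sqrt h/\log h$ and $ij\le\sqrt h$. Apply Lemma \ref{lem count} to each product $v$ of $i$ prime factors of $N$. Distinct $v$ give disjoint subsets of $\G(N,h)$, so
\[
\#\G(N,h)\gg H^{1/2}\binom Li\big(2q^{j/2}\big)^{-i}\geq H^{1/2}\Big(\frac L{2iq^{j/2}}\Big)^i\ge2^iH^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm primes}]
Take $h=6\lfloor\theta n/6\rfloor$, and take $N$ from Proposition \ref{prop many}. The sum in Theorem \ref{thm three} has at most $K$ terms. So one of them satisfies $-\epsilon\,\E_\Lambda\geq\frac12\#\G(N,h)-O(nH^{1/3})$.
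\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mobius} for odd $q$]
Take $h=4p\lfloor\theta n/(4p)\rfloor$, and take $N$ from Proposition \ref{prop many}. Put $z=(x^mN)^2$ with $m=(n-h)/(2p)-\deg N$. Since $\theta<1/(2p)$, we have $m\geq1$ and $n/p\ge\deg(xN)+h$ for large $n$. Apply Theorem \ref{thm odd} with $xN$ in place of $N$. Each product there is at least $\varphi(y')/|y'|\gg1/\log h$, and $\G(xN,h)\supseteq\G(N,h)$.
\end{proof}

\subsection{Moduli with many divisors}
For even $q$, a divisor of $N$ contributes without the loss of $|v|^{1/2}$ in Lemma \ref{lem count}. This is why the results are stronger.

\begin{cor}\label{cor even}
Let $q$ be even, $8\mid n$, and $h=2k>0$. Let $N_0$ be monic with $\deg N_0\le n/4-2k-2$. Then some progression satisfies
\[
\frac{\E_\mu(a,D)}{(q-1)H^{1/2}}\geq\#\{d\mid N_0:\deg d=k-1\}+\sum_{\substack{d\mid N_0,\ \pi\nmid xN_0\\ \deg d\pi^2=k-1}}\frac1{2|\pi|},
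\]
where $d$ runs over monic divisors.
\end{cor}

\begin{proof}
Put $N=x^\nu N_0$, with $\nu\in\{0,1,2\}$ chosen so that $m=(n/2-k-2\deg N)/3$ is an integer. Then $m\geq k$. Apply Theorem \ref{thm even} with $Q=x^m$, and keep only the terms indexed by the divisors of the polynomials $d$ and $d\pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mobius} for even $q$]
Put $k=\lfloor\theta n/2\rfloor$ and $\epsilon=\min(\theta/4,\,1/8-\theta/2)$. Let $j$ be the least even integer with $q^j\ge n$. Let $N_0$ be $x$ times a product of $L=\lfloor\epsilon n/j\rfloor$ distinct irreducibles of degree $j$. There are $2^L$ divisors $d$ of $N_0$ for which $k-1-\deg d$ is even, say equal to $2g$. For large $n$ we have $j<g<n/4$. The irreducibles of degree $g$ contribute at least $1/(4g)$ to the sum in Corollary \ref{cor even}. Hence some progression has $\E_\mu\geq H^{1/2}2^L/n$, and $L\gg n/\log n$.
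\end{proof}

\subsection{Short progressions}

\begin{proof}[Proof of Theorem \ref{thm short}]
(1) Put $k=\lfloor n^\alpha\rfloor$ and $j=\lceil\log_qn\rceil$. Let $N_0$ be $x^j$ times a product of $L=\lfloor n/(8j)\rfloor$ distinct irreducibles of degree $j$. With $i=\lfloor(k-1)/j\rfloor$, the number of divisors of $N_0$ of degree $k-1$ is at least
\[
\binom Li\geq(L/i)^i=q^{(1-\alpha-o(1))k}.
\]
Since $H=q^{2k}$, the claim follows from Corollary \ref{cor even}.

(2) Put $k=\lceil\frac A2\log_qn\rceil$, $j=\lfloor\log_q(n/\log^2n)\rfloor$, and $N_0=\prod_{\deg\pi\le j}\pi^k$. Then $\deg N_0\le2kq^j=o(n)$. Every monic polynomial of degree $k-1$ whose irreducible factors have degree at most $j$ divides $N_0$. Since $(k-1)/j\to A/2$, the number of these polynomials is $(\varrho(A/2)+o(1))q^{k-1}$ by \cite{PGF}. Corollary \ref{cor even} completes the proof.
\end{proof}

\end{document}
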